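\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\md}[1]{\;(\mathrm{mod}\;#1)}

\title[An Exceptional-Set Theorem for Prime Squares]
{A Short Proof of an Exceptional-Set Theorem\\ for Prime Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mousavi's theorem that, for every \(A>0\),
only \(O_A(X(\log X)^{-A})\) integers \(n<X\) with
\(n\equiv12\pmod{24}\) fail to be the sum of a prime square and a prime
\(a^2+b^2+1\) with \((a,b)=1\). The proof evaluates no singular series
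and compares no numerical sieve constants. By a separate short
argument, we also prove the endpoint improving inequality of the same
paper, with the optimal logarithmic loss.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

This paper concerns two theorems of Mousavi \cite{Mou} about the set
\(\mathbb P^2\) of squares of primes. Our main subject is the
Goldbach-type theorem that heads the abstract of \cite{Mou}. We also
treat the improving inequality for averages along \(\mathbb P^2\). The
sparse and ergodic theorems of that paper are not considered here.
Both of our proofs use the classical minor-arc bound for
\[
 S_N(\theta)=\sum_{p\leq N}(\log p)e(\theta p^2).
\]

\medskip

The additive problem involves the set
\[
 \mathcal P=\{a^2+b^2+1\in\mathbb P:(a,b)=1\}.
\]
The study of primes \(a^2+b^2+1\) goes back to Linnik \cite{Lin}, and
Iwaniec \cite{Iw72} found the order of magnitude of their counting
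function with the half-dimensional sieve. Matom\"aki \cite{Mat} solved
the binary Goldbach problem for almost all admissible integers with one
prime in \(\mathcal P\). Ter\"av\"ainen \cite{Ter} did so with both
primes of the form \(a^2+b^2+1\). In the following theorem the second
summand is a prime square.

\begin{theorem}[Mousavi]\label{t:main}
Let
\[
 E_2(X)=\{1\leq n<X:n\equiv12\pmod{24},\
 n\notin\mathcal P+\mathbb P^2\}.
\]
Then \(|E_2(X)|\ll_A X(\log X)^{-A}\) for every \(A>0\).
\end{theorem}

Replacing \(n\) by \(n-1\) gives the equivalent statement about
\(a^2+b^2+p^2\) in the class \(11\) modulo \(24\). Our argument shows
that, outside an exceptional set of the same size, \(n\) has at least
\(n^{1/2}(\log n)^{-3}\) representations.

The only earlier proof known to us is that of
\cite[Sections 3 and 9--11]{Mou}. Following Matom\"aki, it sieves the
representations of each \(n\), so the sieve densities depend on \(n\).
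It evaluates and completes a family of singular series, estimates the
mean of a multiplicative function uniformly in \(n\), and ends with a
numerical inequality between sieve integrals. None of these steps
occurs below. We quote the Bombieri--Vinogradov theorem, the minor-arc
bound for \(S_N\), the fundamental lemma, and the half-dimensional
sieve. Each of these is also an input to \cite{Mou}.

\medskip

We turn to the averages
\[
 A_{N,\Lambda}u(x)=\frac1N\sum_{n\leq N}\Lambda(n)u(x-n^2).
\]
For averages along all the squares, Han, Lacey, and Yang \cite{HLY}
proved \(\ell^p\)-improving estimates when \(p>3/2\). For prime squares,
Mousavi used a high--low decomposition to prove \eqref{e:improving}
below, but with a loss that grows faster than every power of
\(\log(2/\delta)\), and asked whether a logarithmic loss is possible.

\begin{theorem}\label{t:improving}
Let \(N\geq2\) and \(I=[-N^2,2N^2]\cap\mathbb Z\). If
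\(F,G\subseteq I\) are nonempty and \(\delta=|F||G|/|I|^2\), then
\begin{equation}\label{e:improving}
 \frac1{|I|}\langle A_{N,\Lambda}\one_F,\one_G\rangle
 \ll\delta^{2/3}\Bigl(\log\frac2\delta\Bigr)^{2/3}.
\end{equation}
Hence
\(|I|^{-1/p'}\|A_{N,\Lambda}u\|_{p'}\ll_p|I|^{-1/p}\|u\|_p\)
whenever \(3/2<p\leq2\) and \(u\) is supported in \(I\).
\end{theorem}

The example \(F=\{-p^2:p\leq N\}\), \(G=\{0\}\) from \cite{Mou} shows
that \eqref{e:improving} is sharp.

\subsection{Ideas of the proofs}

For Theorem~\ref{t:main} we sieve for \(\mathcal P\) once, without
reference to \(n\). Let \(R\) be a large power of \(\log X\), and let
\(g\) be the indicator of the integers that satisfy the congruence
conditions for membership of \(\mathcal P\) at all primes up to \(R\).
We construct a function \(f\leq(\log X)\one_{\mathcal P}\) that is
distributed like \(cg\), for some \(c>0\), in all progressions of
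modulus at most \(R\). The Fourier transform of \(f-cg\) is then small
on the major arcs, while \(S_N\) is small on the minor arcs. So, for
almost all \(n\), we may replace \(f(n-p^2)\) by \(cg(n-p^2)\) in a sum
over \(p\). Since \(g\) involves only small primes, the fundamental
lemma bounds the new sum from below for \emph{every} admissible \(n\).
No major-arc approximation to \(S_N\) is needed.

The replacement of a signed minorant by a nonnegative model comes from
work of Grimmelt \cite{Gri} and of Grimmelt and Ter\"av\"ainen
\cite{GT1,GT2} on Goldbach's problem. In particular, \cite{GT1} uses
the fact that a sieve involving no small primes acts like a constant on
the major arcs. The primes up to \(R\) are also separated in
\cite{Mou}, in order to control the sieve dimensions.

The minorant follows Iwaniec's method; see
\cite[Theorem~14.8]{FI} and \cite{BF}. Sifting \(r-1\) by the primes
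\(3\) modulo \(4\) up to \(X^{1/2-3\varepsilon}\) gives a main term of
relative size \(\varepsilon^{1/2}\). The usual argument factors the
unwanted survivors as \(r-1=2mp_1p_2\) and bounds their contribution by
\(O(\varepsilon^{3/2})\). We record only that \(r-1\) has a prime
factor in \([X^{1/2-3\varepsilon},X^{1/2}]\). This gives
\(O(\varepsilon)\), which suffices, and it removes the sum over \(m\).

\medskip

For Theorem~\ref{t:improving} we estimate
\(\|A_{N,\Lambda}\one_F\|_2\) directly. The endpoint is decided by the
diagonal terms, and the other terms have a power of the density of
\(F\) to spare. For sparse \(F\) we use a divisor bound, in the spirit
of Dendrinos, Hughes, and Vitturi \cite{DHV}. For dense \(F\) we convert
the major arcs into a truncated divisor sum, a device of Br\"udern
\cite{Bru} and Bourgain \cite{Bou}. A related combination of
Cauchy--Schwarz and the circle method is applied to cubes in
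\cite{Cub}.

\subsection{Organization of the paper}

Section~\ref{s:notation} states the results that we quote.
Section~\ref{s:reductions} reduces Theorem~\ref{t:main} to one
circle-method estimate, proved in Section~\ref{s:circle}, and two sieve
estimates, proved in Section~\ref{s:sieve}. Section~\ref{s:improving}
proves Theorem~\ref{t:improving} and is independent of
Sections~\ref{s:reductions}--\ref{s:sieve}.

\section{Notation and preliminaries}\label{s:notation}

\subsection{General conventions}

We write \(e(t)=e^{2\pi it}\) and \(\mathbb T=\mathbb R/\mathbb Z\).
As arithmetic variables, \(p\) and \(\ell\) denote primes. Put
\(\Lambda'(r)=\log r\) if \(r\) is prime, and \(\Lambda'(r)=0\)
otherwise. The length of a real interval \(J\) is \(|J|\). We use
Mertens' theorems for the classes modulo \(4\), and the divisor estimate
\begin{equation}\label{e:tau}
 \sum_{m\leq Y}\tau(m)^4\ll Y(\log 2Y)^{15}.
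\end{equation}
A positive integer is a sum of two coprime squares exactly when it is
divisible neither by \(4\) nor by a prime \(p\equiv3\pmod4\).

\subsection{Primes in arithmetic progressions}

Put
\[
 \Delta(Y;k)=\max_{(a,k)=1}\ \sup_{J\subseteq[0,Y]}
 \Biggl|\sum_{\substack{r\in J\\ r\equiv a\md k}}\Lambda'(r)
 -\frac{|J|}{\phi(k)}\Biggr|,
\]
where \(J\) runs over intervals. The Bombieri--Vinogradov theorem
\cite[Theorem~17.1]{IK} gives, for all \(\eta,B>0\),
\begin{equation}\label{e:BV}
 \sum_{k\leq Y^{1/2-\eta}}\tau(k)^2\Delta(Y;k)
 \ll_{\eta,B}Y(\log Y)^{-B}.
\end{equation}
The weight \(\tau(k)^2\) is inserted by Cauchy--Schwarz, using
\eqref{e:tau} and the trivial bound \(\Delta(Y;k)\ll Y(\log Y)/k\).

\subsection{Circle-method conventions}

We use the following estimate of Vinogradov and Hua. See
\cite[Theorem~10]{Hua}, and \cite[Lemma~2]{ACHK} for a more explicit
version with logarithmic weights.

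\begin{lemma}\label{l:hua}
For every \(K>0\) there is \(C(K)\geq1\) such that
\(S_N(\theta)\ll_K N(\log N)^{-K}\) whenever
\[
 |\theta-a/q|\leq q^{-2},\qquad (a,q)=1,\qquad
 (\log N)^{C(K)}\leq q\leq N^2(\log N)^{-C(K)}.
\]
\end{lemma}

Let \(\mathfrak M(R)\) be the set of \(\theta\in\mathbb T\) within
\(R/N^2\) of a fraction with denominator at most \(R\). If
\((\log N)^{C(K)}\leq R\leq N\), then Dirichlet's approximation theorem
with parameter \(N^2/R\) and Lemma~\ref{l:hua} give
\begin{equation}\label{e:minor}
 S_N(\theta)\ll_K N(\log N)^{-K}
 \qquad(\theta\notin\mathfrak M(R)).
\end{equation}

\subsection{Sieve notation}

Let \(Q\) be a product of distinct primes less than \(Z\). Lower and
upper \emph{sieve weights of level \(D\) for \(Q\)} are numbers
\(\lambda_d^\pm\in[-1,1]\), supported on \(d\mid Q\) with \(d\leq D\),
such that
\[
 \sum_{d\mid m}\lambda_d^-\leq\one_{(m,Q)=1}
 \leq\sum_{d\mid m}\lambda_d^+\qquad(m\geq1).
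\]
A multiplicative function \(\rho\) on the divisors of \(Q\), with
\(0\leq\rho(p)<1\), has \emph{dimension} \(\kappa\) if
\[
 \prod_{\substack{p\mid Q\\ v\leq p<w}}(1-\rho(p))^{-1}
 \leq\Bigl(1+\frac{K_0}{\log v}\Bigr)
 \Bigl(\frac{\log w}{\log v}\Bigr)^\kappa
 \qquad(2\leq v<w).
\]
In each application below, Mertens' theorems give this with an absolute
constant \(K_0\).

\begin{lemma}\label{l:sieve}
Let \(\rho\) have dimension \(\kappa\). Put \(s=\log D/\log Z\) and
\(\Pi=\prod_{p\mid Q}(1-\rho(p))\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If \(s\geq9\kappa+1\), there are lower and upper weights of level
\(D\) with
\[
 \sum_d\lambda_d^\pm\rho(d)=\bigl(1+O(e^{-s})\bigr)\Pi.
\]
\item If \(\kappa=1/2\) and \(1<s\leq2\), there are lower weights of
level \(D\) with
\[
 \sum_d\lambda_d^-\rho(d)\geq
 \biggl(\sqrt{\frac{e^\gamma}{\pi s}}
 \int_1^s\frac{dt}{\sqrt{t(t-1)}}
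 +O\bigl((\log D)^{-1/6}\bigr)\biggr)\Pi.
\]
\end{enumerate}
The implied constants depend only on \(\kappa\) and \(K_0\).
\end{lemma}

Part (i) is the fundamental lemma \cite[Lemma~6.8]{FI}. Part (ii) is
Iwaniec's half-dimensional sieve \cite{Iw76}, in the form of
\cite[Theorem~11.12 and Chapter~14]{FI}; here \(\gamma\) is Euler's
constant. We use only that its main term is \(\gg\sqrt{s-1}\,\Pi\).

\section{The exceptional set: reductions}\label{s:reductions}

Fix \(A>0\) and let \(X\) be large. With \(C=C(A+10)\) from
Lemma~\ref{l:hua}, put
\[
 L=\log X,\qquad N=\tfrac12X^{1/2},\qquad R=L^C.
\]
Until the end of Section~\ref{s:sieve}, implied constants may depend on
\(A\), and on \(B\) where it appears. For \(r\geq2\), define
\[
 r^*=r\prod_{\substack{p\mid r-1\\ p\equiv3\md4}}p.
\]
An integer \(r\equiv11\pmod{24}\) lies in \(\mathcal P\) exactly when
\(r^*\) is prime. This suggests the following model for
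\(\mathcal P\). Let \(g\) be the indicator of
\[
 \{X/4<r\leq X:r\equiv11\pmod{24},\
 r^*\text{ has no prime factor }p\leq R\}.
\]
The theorem follows from three statements.

\begin{proposition}[The model]\label{p:model}
For every \(n\equiv12\pmod{24}\) with \(X/2<n\leq X\),
\[
 \sum_{p\leq N}(\log p)\,g(n-p^2)\gg N(\log R)^{-5}.
\]
\end{proposition}

\begin{proposition}[The minorant]\label{p:minorant}
There are a function \(f\leq L\one_{\mathcal P}\), supported in
\((X/4,X]\), and a positive number \(c\gg L^{-1/2}\) such that
\(h=f-cg\) satisfies
\begin{equation}\label{e:hL2}
 \sum_r h(r)^2\ll XL^{17}
\end{equation}
and, for every \(B>0\), uniformly in \(q\leq R\), \(a\in\mathbb Z\),
and intervals \(J\),
\begin{equation}\label{e:hAP}
 \sum_{\substack{r\in J\\ r\equiv a\md q}}h(r)\ll XL^{-B}.
\end{equation}
\end{proposition}

\begin{lemma}[Mean-square estimate]\label{l:circle}
If \(h\) is supported in \([1,X]\) and satisfies \eqref{e:hL2} and
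\eqref{e:hAP}, then
\[
 \sum_n\Bigl|\sum_{p\leq N}(\log p)\,h(n-p^2)\Bigr|^2\ll X^2L^{-A-2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take \(f,c,h\) from Proposition~\ref{p:minorant}. By
Lemma~\ref{l:circle}, all but \(O(XL^{-A})\) integers \(n\) satisfy
\[
 \Bigl|\sum_{p\leq N}(\log p)\,h(n-p^2)\Bigr|\leq X^{1/2}L^{-1}.
\]
Let \(n\equiv12\pmod{24}\) be such an integer in \((X/2,X]\). Since
\(c\gg L^{-1/2}\) and \(\log R\ll\log L\), Proposition~\ref{p:model}
gives
\[
 c\sum_{p\leq N}(\log p)\,g(n-p^2)\geq2X^{1/2}L^{-1}
\]
for large \(X\). As \(cg+h=f\leq L\one_{\mathcal P}\), it follows that
\[
 L^2\,|\{p:n-p^2\in\mathcal P\}|
 \geq\sum_{p\leq N}(\log p)\,f(n-p^2)\geq X^{1/2}L^{-1}.
\]
Thus \(n\) has at least \(X^{1/2}L^{-3}\geq n^{1/2}(\log n)^{-3}\)
representations. Sum over dyadic ranges, discarding the integers below
\(X^{1/2}\).
\end{proof}

\section{The exceptional set: the circle method}\label{s:circle}

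\begin{proof}[Proof of Lemma~\ref{l:circle}]
Put \(H(\theta)=\sum_rh(r)e(r\theta)\). By Parseval's identity, the sum
to be estimated equals \(\int_{\mathbb T}|H|^2|S_N|^2\).

Let \(\theta=a/q+\xi\), with \(q\leq R\) and \(|\xi|\leq R/N^2=4R/X\).
Split \(H\) into classes modulo \(q\). Partial summation and
\eqref{e:hAP} give
\[
 H(\theta)\ll q(1+|\xi|X)XL^{-B}\ll R^2XL^{-B}.
\]
The set \(\mathfrak M(R)\) has measure \(O(R^3/X)\), and
\(|S_N|^2\ll X\). Hence
\[
 \int_{\mathfrak M(R)}|H|^2|S_N|^2\ll R^7X^2L^{-2B}=X^2L^{-A-2}
\]
on taking \(2B=7C+A+2\). On the complement we use \eqref{e:minor} with
\(K=A+10\), followed by \eqref{e:hL2}:
\[
 \int_{\mathbb T\setminus\mathfrak M(R)}|H|^2|S_N|^2
 \ll XL^{-2A-20}\sum_rh(r)^2\ll X^2L^{-A-2}.\qedhere
\]
\end{proof}

\section{The exceptional set: sieve arguments}\label{s:sieve}

We prove Propositions~\ref{p:model} and \ref{p:minorant}. Throughout,
\(0<\varepsilon\leq1/100\) is an absolute constant, to be chosen in
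Step~2 below.

Let \(\nu(p)=2\) if \(p\equiv3\pmod4\), and \(\nu(p)=1\) otherwise.
Extend \(\nu\) multiplicatively to square-free integers. The condition
\(p\mid r^*\) means \(r\equiv0,1\pmod p\) in the first case and
\(r\equiv0\pmod p\) in the second. Thus, for square-free \(d\), the
integers \(r\) with \(d\mid r^*\) fill \(\nu(d)\) classes modulo \(d\),
of which \(\prod_{p\mid d}(\nu(p)-1)\) are reduced.

All our sums involving \(g\) are evaluated by the next lemma.

\begin{lemma}\label{l:small}
Let \(P\) be a product of distinct primes \(p\leq R\), and let \(\rho\)
be multiplicative with \(0\leq\rho(p)\leq\min\{2/3,5/p\}\) for
\(p\mid P\). Suppose that \(M\geq0\), that \(w(r)\geq0\) is finitely
supported on \(r\geq2\), and that
\[
 \sum_{r:\,k\mid r^*}w(r)=M\rho(k)+E_k\qquad(k\mid P).
\]
Then, for every \(B>0\),
\[
 \sum_{r:\,(r^*,P)=1}w(r)=M\prod_{p\mid P}(1-\rho(p))
 +O\biggl(ML^{-B}+\sum_{k\mid P,\ k\leq X^\varepsilon}|E_k|\biggr).
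\]
\end{lemma}

\begin{proof}
Bound \(\one_{(r^*,P)=1}\) above and below by the weights of
Lemma~\ref{l:sieve}(i), with \(\kappa=5\), \(Z=2R\), and
\(D=X^\varepsilon\). Here \(s\gg L/\log L\), so \(e^{-s}\ll L^{-B}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:model}]
As \(g\geq0\), we may restrict to \(N/2<p\leq N\). Give \(r=n-p^2\) the
weight \(w(r)=\log p\). Each such \(r\) lies in \((X/4,X]\) and is
\(11\) modulo \(24\), so \((r^*,6)=1\). Therefore
\(g(r)=\one_{(r^*,P)=1}\), where \(P=\prod_{3<\ell\leq R}\ell\).

For \(\ell\mid P\), the condition \(\ell\mid r^*\) says that \(p\) lies
in one of \(t(\ell)\leq2\nu(\ell)\) reduced classes modulo \(\ell\).
Put \(\rho(\ell)=t(\ell)/(\ell-1)\). Then \(\rho(5)\leq1/2\), and
\(\rho(\ell)\leq4/(\ell-1)\) for \(\ell\geq7\). So
Lemma~\ref{l:small} applies with \(M=N/2\) and
\(|E_k|\leq\tau(k)^2\Delta(N;k)\). By \eqref{e:BV} and Mertens'
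theorem, the restricted sum is
\[
 \frac N2\prod_{\ell\mid P}(1-\rho(\ell))+O(NL^{-1})
 \gg N(\log R)^{-5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:minorant}]
Put
\[
 z=X^{1/2-3\varepsilon},\qquad
 Q^-=\prod_{\substack{R<p<z\\ p\equiv3\md4}}p,\qquad
 Q^+=\prod_{R<p<X^{1/100}}p.
\]
Let \(\lambda^-\) be the lower weights of level
\(X^{1/2-2\varepsilon}\) for \(Q^-\) given by Lemma~\ref{l:sieve}(ii),
with \(\rho(d)=1/\phi(d)\) and
\(s=(1-4\varepsilon)/(1-6\varepsilon)\in[1+2\varepsilon,2]\).
Let \(\lambda^+\) be the upper weights of level \(X^{1/4}\) for \(Q^+\)
given by Lemma~\ref{l:sieve}(i), with \(\rho(d)=\nu(d)/d\),
\(\kappa=3/2\), and \(s=25\). With \(V=\prod_{p\leq R}(1-1/p)\), define
\begin{align}
 f(r)&=g(r)\Biggl(\Lambda'(r)\sum_{d\mid r-1}\lambda_d^-
 -L\sum_{\substack{z\leq\ell\leq X^{1/2}\\ \ell\mid r-1}}\
 \sum_{d\mid r^*}\lambda_d^+\Biggr),\label{e:f}\\
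 c&=\frac1V\sum_d\frac{\lambda_d^-}{\phi(d)}
 -L\sum_{z\leq\ell\leq X^{1/2}}\frac1\ell\,
 \sum_d\frac{\lambda_d^+\nu(d)}d.\label{e:c}
\end{align}

\emph{Step 1: The inequality \(f\leq L\one_{\mathcal P}\).}
In \eqref{e:f}, the first term is at most
\(\Lambda'(r)\one_{(r-1,Q^-)=1}\), and the subtracted term is
nonnegative. So \(f\leq L\), and it suffices to show that \(f(r)>0\)
implies \(r\in\mathcal P\).

Let \(f(r)>0\). Then \(g(r)=1\), \(r\) is prime, and \((r-1,Q^-)=1\).
Hence \(r^*\) has no prime factor below \(z\). Suppose that
\(r\notin\mathcal P\). Then \((r-1)/2\) has a prime factor congruent to
\(3\) modulo \(4\). Since \((r-1)/2\equiv1\pmod4\), it has at least
two, counted with multiplicity, and the smallest lies in
\([z,X^{1/2}]\). Also \((r^*,Q^+)=1\). The subtracted term is therefore
at least \(L\), which contradicts \(f(r)>0\).

\emph{Step 2: The sizes of \(c\) and \(h\).}
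Put \(U=(\log R)/L\). Lemma~\ref{l:sieve} and Mertens' theorems give
\[
 \frac1V\gg LU,\qquad
 \sum_d\frac{\lambda_d^-}{\phi(d)}\gg\varepsilon^{1/2}U^{1/2},\qquad
 \sum_{z\leq\ell\leq X^{1/2}}\frac1\ell\ll\varepsilon,\qquad
 \sum_d\frac{\lambda_d^+\nu(d)}d\ll U^{3/2}.
\]
These four implied constants are absolute, once \(X\) is large in terms
of \(A\) and \(\varepsilon\). Thus
\[
 c\geq(c_1\varepsilon^{1/2}-c_2\varepsilon)LU^{3/2}
\]
with absolute \(c_1,c_2>0\). Fix \(\varepsilon\) so small that the
bracket is positive. Then \(c\gg L^{-1/2}\).

In the other direction, \(|\lambda_d^-|\leq1\) gives \(c\ll L^2\). At
most two primes \(\ell\geq z\) divide \(r-1\), so
\[
 |f(r)|\ll L\tau(r)\tau(r-1)\leq L\bigl(\tau(r)^2+\tau(r-1)^2\bigr).
\]
Now \eqref{e:hL2} follows from \eqref{e:tau}.

\emph{Step 3: Distribution in progressions.}
To prove \eqref{e:hAP}, we may take \(J\subseteq(X/4,X]\). After
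splitting the progression into \(24\) classes, we may instead assume
that \(24\mid q\), that \(q\leq24R\), and that every prime factor of
\(q\) is at most \(R\). Put
\[
 \mathcal A=\{r\in J:r\equiv a\md q\},\qquad
 P=\prod_{p\leq R,\ p\nmid q}p,\qquad
 W=\frac{|J|}q\prod_{p\mid P}\Bigl(1-\frac{\nu(p)}p\Bigr).
\]
If \(g\) vanishes on \(\mathcal A\), then so does \(h\). Otherwise the
conditions that \(g\) imposes modulo \(24\) and at the primes dividing
\(q\) hold throughout \(\mathcal A\). In that case \((a,q)=1\), and
\(g(r)=\one_{(r^*,P)=1}\) on \(\mathcal A\). We apply
Lemma~\ref{l:small} twice.

First let \(m\leq X^{3/4}\) have no prime factor up to \(R\), and let
\(b\in\mathbb Z\). Take \(M=|J|/(qm)\) and \(\rho(k)=\nu(k)/k\), so
that \(E_k\ll\nu(k)\leq k\). Since \(X^{2\varepsilon}\ll XL^{-B}/m\),
we obtain
\begin{equation}\label{e:integers}
 \sum_{\substack{r\in\mathcal A\\ r\equiv b\md m}}g(r)
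 =\frac Wm+O\Bigl(\frac{XL^{-B}}m\Bigr).
\end{equation}

Next let \(d\mid Q^-\), and weight by \(\Lambda'\). Take
\(M=|J|/(\phi(q)\phi(d))\) and \(\rho(p)=(\nu(p)-1)/(p-1)\), so that
\(|E_k|\leq\Delta(X;qdk)\). Because
\(1-\rho(p)=(1-\nu(p)/p)(1-1/p)^{-1}\), and the primes dividing \(qP\)
are exactly those up to \(R\), we obtain
\begin{equation}\label{e:primes}
 \sum_{\substack{r\in\mathcal A\\ r\equiv1\md d}}g(r)\Lambda'(r)
 =\frac W{V\phi(d)}+O\biggl(\frac{XL^{-B}}{\phi(d)}
 +\sum_{k\mid P,\ k\leq X^\varepsilon}\Delta(X;qdk)\biggr).
\end{equation}

Now sum \eqref{e:f} over \(\mathcal A\). For the first term, multiply
\eqref{e:primes} by \(\lambda_d^-\) and sum over \(d\). The moduli
\(qdk\) are distinct, since \((Q^-,P)=1\), and are at most
\(24RX^{1/2-\varepsilon}\). By \eqref{e:BV}, the total error is
\(O(XL^{1-B})\).

In the second term \(\ell\nmid Q^+\), so the conditions
\(\ell\mid r-1\) and \(d\mid r^*\) define \(\nu(d)\) classes modulo
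\(\ell d\leq X^{3/4}\). Apply \eqref{e:integers} to each class. The
total error is
\[
 \ll XL^{1-B}\sum_{z\leq\ell\leq X^{1/2}}\frac1\ell\,
 \sum_{d\leq X}\frac{\tau(d)}d\ll XL^{3-B}.
\]
By \eqref{e:c}, the main terms add up to \(cW\). Thus
\[
 \sum_{r\in\mathcal A}f(r)=cW+O(XL^{3-B}),\qquad
 \sum_{r\in\mathcal A}g(r)=W+O(XL^{-B}),
\]
where the second formula is \eqref{e:integers} with \(m=1\). Since
\(c\ll L^2\) and \(B\) is arbitrary, \eqref{e:hAP} follows.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Proof of the improving inequality}\label{s:improving}

In this section \(I\) is as in Theorem~\ref{t:improving} and
\(L=\log N\). We may assume that \(N\) is large.

\begin{lemma}\label{l:L2}
If \(F\) is a nonempty subset of a translate of \(I\) and
\(\alpha=|F|/|I|\), then
\[
 \|A_{N,\Lambda}\one_F\|_2^2\ll\alpha^{5/3}N^2+\alpha NL.
\]
\end{lemma}

\begin{proof}
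For any \(b:\mathbb Z\to[0,\infty)\), H\"older's inequality in \(y\)
gives
\begin{equation}\label{e:holder}
 \frac1{N^2}\sum_{x,y\in F}b(x-y)\ll\alpha^{7/4}N^2
 \biggl(\frac1{N^2}\sum_{|k|\leq3N^2}b(k)^4\biggr)^{1/4}.
\end{equation}

Suppose first that \(\alpha\leq L^{-72}\). We have
\[
 \|A_{N,\Lambda}\one_F\|_2^2=\frac1{N^2}\sum_{m,n\leq N}
 \Lambda(m)\Lambda(n)\,|\{(x,y)\in F^2:x-y=m^2-n^2\}|.
\]
The terms with \(m=n\) contribute \(O(\alpha NL)\). For \(k\neq0\), the
equation \(m^2-n^2=k\) has at most \(\tau(|k|)\) solutions. By
\eqref{e:holder} and \eqref{e:tau}, the other terms contribute
\(\ll\alpha^{7/4}N^2L^6\leq\alpha^{5/3}N^2\).

Suppose now that \(Q=1/\alpha<L^{72}\). Put
\[
 T(\theta)=\frac1N\sum_{n\leq N}\Lambda(n)e(\theta n^2)
 =\frac{S_N(\theta)}N+O(N^{-1/2}).
\]
Off \(\mathfrak M(L^{C(24)})\) we have \(T\ll L^{-24}\), by
\eqref{e:minor}. On the arc around a reduced fraction \(a/q\), the
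Siegel--Walfisz theorem and partial summation give
\[
 T(a/q+\xi)=\frac1{\phi(q)}
 \sum_{\substack{1\leq j\leq q\\ (j,q)=1}}e(aj^2/q)
 \int_0^1e(N^2\xi t^2)\,dt+O(L^{-24}).
\]
The sum over \(j\) is \(O_\eta(q^{1/2+\eta})\) for every \(\eta>0\),
and the integral is \(O((1+N^2|\xi|)^{-1/2})\); see
\cite[Section~2]{ACHK} for these standard facts. The square of the main
term is therefore \(O(q^{-19/20}(1+N^2|\xi|)^{-1})\). This is
\(O(\alpha^{2/3})\) unless \(q\leq Q\) and \(|\xi|\leq Q/N^2\). Also
\(L^{-48}\leq\alpha^{2/3}\). Hence, for all \(\theta\),
\[
 |T(\theta)|^2\ll\alpha^{2/3}
 +Q^{1/20}\sum_{q\leq Q}\frac1q\sum_{a=1}^qw(\theta-a/q),\qquad
 w(\xi)=\frac{\one_{\|\xi\|\leq Q/N^2}}{1+N^2\|\xi\|},
\]
where \(\|\xi\|\) is the distance to the nearest integer, and the
non-reduced fractions have been included by positivity.

Multiply by \(|\sum_{x\in F}e(x\theta)|^2\), expand, and integrate. The
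average over \(a\) detects \(q\mid x-y\), and
\(\int_{\mathbb T}w\ll N^{-2}\log2Q\). With
\(b(k)=|\{q\leq Q:q\mid k\}|\), Parseval's identity gives
\[
 \|A_{N,\Lambda}\one_F\|_2^2\ll\alpha^{5/3}N^2
 +\frac{Q^{1/20}\log2Q}{N^2}\sum_{x,y\in F}b(x-y).
\]
Since \(Q^4\leq N^2\), we have
\[
 \frac1{N^2}\sum_{|k|\leq3N^2}b(k)^4
 \ll\sum_{q_1,\ldots,q_4\leq Q}
 \frac1{\operatorname{lcm}(q_1,\ldots,q_4)}
 \leq\sum_{m\leq Q^4}\frac{\tau(m)^4}m\ll(\log2Q)^{16}.
\]
By \eqref{e:holder}, the term containing \(b\) is
\(\ll\alpha^{17/10}(\log(2/\alpha))^5N^2\ll\alpha^{5/3}N^2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:improving}]
We allow \(F\) and \(G\) to lie in different translates of \(I\). Put
\(\alpha=|F|/|I|\) and \(\beta=|G|/|I|\), and let \(\mathcal B\) be the
left side of \eqref{e:improving}. If \(\alpha\leq\beta\), then
Cauchy--Schwarz and Lemma~\ref{l:L2} give
\[
 \mathcal B\ll\alpha^{5/6}\beta^{1/2}+(\delta L/N)^{1/2}
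 \leq\delta^{2/3}+(\delta L/N)^{1/2}.
\]
The final bound also holds when \(\beta<\alpha\), because
\(A_{N,\Lambda}\) and its adjoint send \(\one_G\) to functions of equal
\(\ell^2\) norm. The kernel of \(A_{N,\Lambda}\) is at most \(L/N\), so
\(\mathcal B\ll\delta NL\) as well. Therefore
\[
 \mathcal B\ll\delta^{2/3}+\min\{(\delta L/N)^{1/2},\,\delta NL\}.
\]
If \(\delta\geq N^{-2}\), the first entry of the minimum is at most
\(\delta^{2/3}N^{-1/6}L^{1/2}\ll\delta^{2/3}\). If \(\delta<N^{-2}\),
then \(L\leq\log(2/\delta)\), and the minimum is at most
\((\delta L/N)^{1/3}(\delta NL)^{1/3}=(\delta L)^{2/3}\). This proves
\eqref{e:improving}.

If \(u\) is supported in \(I\), then \(A_{N,\Lambda}u\) is supported in
two translates of \(I\). With counting measure divided by \(|I|\),
estimate \eqref{e:improving} thus gives restricted weak type
\((p_0,p_0')\), uniformly in \(N\), for every \(3/2<p_0<2\).
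Marcinkiewicz interpolation with the uniform \(\ell^2\) bound gives the
last assertion.
\end{proof}

\end{document}
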